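\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem*{thmmain}{Theorem 1}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\numberwithin{equation}{section}

\title{Polynomial configurations in the prime lattice:\\ a short proof}
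\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lott, Magyar, Petridis and Pintz: for large $N$, a subset of $\PP_N^d$ of relative density $\de$ contains any prescribed polynomial configuration $x+P_0(y)v_0,\dots,x+P_l(y)v_l$ in general position, with $0<y<\log^L N$ and $L$ independent of $\de$. The only substantial results quoted are a correlation estimate for a sieve weight and the Bergelson--Leibman theorem. The independence of $L$ from $\de$ comes from a Cauchy--Schwarz step that raises the rank of a matrix with $d$ rows.
\end{abstract}

\section{Introduction}

The study of patterns in dense sets of primes rests on the following theorem of Green and Tao \cite{GT08}. We write $[n]=\{1,\dots,n\}$, and $\PP_N$ for the primes in $[N]$.

\begin{thmA}
Fix $\de>0$ and a finite set $V\subset\Z$. For large $N$, every subset of $\PP_N$ of relative density at least $\de$ contains $x+yV$ for some $x\in\Z$ and $y\in\N$.
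\end{thmA}

Cook and Magyar \cite{CM12} carried this over to higher dimensions, under a condition on the coordinate projections $\pi_1,\dots,\pi_d$ of $\Z^d$.

\begin{thmB}
Fix $\de>0$ and a finite set $V\subset\Z^d$ on which each $\pi_i$ is injective. For large $N$, every subset of $\PP_N^d$ of relative density at least $\de$ contains $x+yV$ for some $x\in\Z^d$ and $y\in\N$.
\end{thmB}

The condition was later removed in \cite{CMT18,FZ15,TZ15}. In one dimension, Tao and Ziegler treated polynomial patterns \cite{TZ08}, then made the step polylogarithmic \cite{TZ14}, and finally freed the exponent from its dependence on the density \cite{TZ18}.

\begin{thmC}
Let $P_0,\dots,P_l\in\Z[y]$ vanish at $0$. There is an $L$ such that, for each $\de>0$ and all large $N$, every subset of $\PP_N$ of relative density at least $\de$ contains $x+P_0(y),\dots,x+P_l(y)$ for some integers $x$ and $0<y<\log^LN$.
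\end{thmC}

This note concerns the common generalization of Theorems B and C given by Lott, Magyar, Petridis and Pintz \cite{LMPP}.

\begin{defn}\label{def:gp}
Polynomial maps $\ga_0,\dots,\ga_l\in\Z[y]^d$ are in \emph{general position} if $\deg\pi_i(\ga_j-\ga_{j'})=\deg(\ga_j-\ga_{j'})$ for all $i,j,j'$.
\end{defn}

\begin{thmmain}
Let $v_0,\dots,v_l\in\Z^d$, let $P_0,\dots,P_l\in\Z[y]$ vanish at $0$, and suppose that the maps $\ga_j(y)=P_j(y)v_j$ are in general position. There is an $L$, depending only on these maps, with the following property. If $\de>0$ and $N$ is large in terms of $\de$ and the $\ga_j$, then every $A\subseteq\PP_N^d$ with $|A|\ge\de|\PP_N|^d$ contains
\[
x+\ga_0(y),\ \dots,\ x+\ga_l(y)
\]
for some $x\in\N^d$ and some integer $0<y<\log^LN$.
\end{thmmain}

\noindent\underline{Remarks.}
\begin{itemize}
\item The special form of the $\ga_j$ is not used. The proof applies to any $\ga_j\in\Z[y]^d$ in general position with $\ga_j(0)=0$.
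\item Repeated maps can be discarded, and the case of one map is trivial. We therefore assume that $l\ge1$ and that the $\ga_j$ are distinct.
\end{itemize}

As in all the papers on polynomial patterns cited above, we majorize a weighted indicator function of $A$ by a sieve weight $\nu$, replace it by a bounded function, and apply the theorem of Bergelson and Leibman \cite{BL96}. The replacement requires $\nu-1$ to be orthogonal to products of dual functions, and these products get longer as $\de\to0$. On the other hand, fixed values of $L$ and of the sieve level give control of correlations of $\nu$ only up to a fixed order.

This conflict is why $L$ depends on $\de$ in \cite{TZ14}. It was resolved for $d=1$ in \cite{TZ18}, by the concatenation theorems of \cite{TZ16} and Weyl sum estimates. In \cite[Proposition 4.1]{LMPP}, a product of $K$ dual functions is handled by a correlation of order exponential in $K$. Since \cite[Proposition 2.1]{LMPP} chooses $L$ and the sieve level in terms of that order, we do not see how this step, as written, gives an $L$ independent of $\de$. The proof below uses only correlations whose order is bounded in terms of the configuration. It has three parts.

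\begin{itemize}
\item \emph{PET induction.} Termination follows from a plain induction on the degree, with no weight matrices, and general position is preserved because of the degree formula \eqref{eq:deg}. With unbounded functions, we use PET only to show that averages containing a factor $\nu-1$ are small. For this we simply continue until no unknown function remains, so neither weighted nor averaged box norms are needed.
\item \emph{Fixed directions.} With bounded functions, PET leads to a linear average whose directions depend on auxiliary parameters. Duplicating all the variables raises a rank, until finitely many constant directions emerge (Proposition \ref{prop:anchor}). This takes the place of concatenation.
\item \emph{Least squares.} The constant directions define an algebra of bounded functions orthogonal to $\nu-1$. The bounded model is a least squares approximation from this algebra, and no Hahn--Banach argument is required.
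\end{itemize}

Many of the ingredients are borrowed. PET induction is due to Bergelson \cite{Ber87}; we write its basic step in the manner of Walsh \cite{Wal12}. Its weighted form, the clearing of denominators in \eqref{eq:q}, and the lifting in Lemma \ref{lem:count} come from \cite{TZ08}. Densification and the use of cut-type test functions, which are closed under products, are due to Conlon, Fox and Zhao \cite{CFZ15,Zha14}; they were adapted to narrow progressions in \cite{TZ14,Sha17}. Control of bounded polynomial averages along fixed directions is known, in sharper forms, through concatenation \cite{DFKS,Kuc23,KKL24}. Duplicating all the variables is the device that Manners \cite{Man21} calls stashing. We have not found the rank argument in the literature.

\subsection*{Further directions.}
The exponent $L$ given by our proof is very large. For arithmetic progressions far better values are known \cite{Sha17,Sha26}, and it would be interesting to have comparable ones here. We also make no attempt to bound $N$ in terms of $\de$.

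\section{The majorant and its correlations.}

Two quantities will be specified later. The first is an integer $J$, the largest order of correlation that we use. It depends only on the $\ga_j$ and is fixed after Lemma \ref{lem:orth}. The second is a modulus $q$, defined in \eqref{eq:q}. The value of $J$ determines the constants $\eps_0$ and $B$ below, and we take $L=3B+4$.

Suppose that Theorem 1 fails with this $L$. Then there are $\de>0$, a sequence of large integers $N\to\infty$, and sets $A=A_N$ of relative density at least $\de$ that contain no configuration of the required kind. Functions and scales may depend on $N$, but polynomials never do. Asymptotic notation refers to this sequence, and $\EE$ denotes an average.

Put $w=\frac1{10}\log\log\log N$, $W=\prod_{p<w}p$ and $N_0=\lfloor N/W\rfloor$. The sieve estimate we quote is the one used in \cite{LMPP}. It is stated in \cite[Section 3]{TZ14} and comes from \cite[Corollary 10.5]{TZ08}.

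\begin{thmD}
Let $0<\eps_0<1/2$ be small enough in terms of $J$, and let $R=N_0^{\eps_0}$. For each $b\in[W]$ coprime to $W$ there is a function $\nu_b:\Z/N_0\Z\to[0,\infty)$ with two properties. First, $\nu_b(n)\ge\varphi(W)\log R/(4W)$ whenever $n\in[N_0]$ and $Wn+b$ is a prime larger than $R$. Second, for $m\le J$, uniformly in $b$ and in integers $a_1,\dots,a_m=O(\sqrt{N_0})$, not necessarily distinct,
\[
\EE_n\prod_{j=1}^m\nu_b(n+a_j)=1+o(1)+O\Bigg(\exp\Bigg(O_J\Bigg(\sum_{j<j'}\ \sum_{\substack{w\le p\le R^{\log R}\\ p\mid a_j-a_{j'}}}\frac1p\Bigg)\Bigg)-1\Bigg).
\]
\end{thmD}

We work in the group $X=(W\Z/WN_0\Z)^d$, with representatives $(W[N_0])^d$, so that the polynomials need not be rescaled. By the prime number theorem, $A'=A\cap[\sqrt N,N-\sqrt N]^d$ has at least $\frac\de2(N/\log N)^d$ elements. Let $b\in[W]^d$ represent the residue class modulo $W$ containing the most of them; its coordinates are coprime to $W$. For $x\in X$ set
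\[
\nu(x)=\prod_{i=1}^d\nu_{b_i}(x_i/W),\qquad f(x)=\Big(\frac{\varphi(W)\log R}{4W}\Big)^d\,1_{A'}(x+b).
\]
Then
\begin{equation}\label{eq:f}
0\le f\le\nu,\qquad \EE f\ge\de':=\tfrac12\de(\eps_0/5)^d.
\end{equation}
Theorem D and Mertens' estimate give a constant $B=B(J,d)\ge1$ such that
\begin{equation}\label{eq:crude}
\EE_{x\in X}\prod_{j=1}^m(\nu+1)(x+a_j)\ll\log^BN
\end{equation}
for $m\le J$ and all $a_j\in W\Z^d$ of size $\log^{O(1)}N$.

Our scales are
\[
K=\lceil\log\log w\rceil,\qquad H=\lceil\log^{B+1}N\rceil,\qquad T=H^2,\qquad M=H^3.
\]
The modulus $q$ will satisfy
\begin{equation}\label{eq:qsize}
W\mid q,\qquad\log q=o(w\log w).
\end{equation}
Each variable of a polynomial will range over $W[n]$ or $q[n]$, where $n$ is one of the four scales. We call $W$ or $q$ the \emph{step} of the variable, and $n$ its \emph{length}.

The counting operator is
\[
\La(f_0,\dots,f_l)=\EE_{x\in X}\,\EE_{y\in W[M]}\prod_{j=0}^lf_j(x+\ga_j(y)).
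\]
Here $y\le WM<\log^LN$. The shifts $\ga_j(y)$ are $o(\sqrt N)$, so a configuration in the support of $f$ lifts to one in $A'$ with base point in $\N^d$. Our assumption therefore gives
\begin{equation}\label{eq:zero}
\La(f,\dots,f)=0.
\end{equation}

\begin{prop}[Polynomial forms condition]\label{prop:forms}
Let $m\le J$ and let $Q_1,\dots,Q_m\in\Z[z_1,\dots,z_r]^d$ vanish at $0$. Suppose that $\pi_i(Q_j-Q_{j'})\ne0$ for all $i$ and all $j\ne j'$. If every variable has length at least $H$, then
\[
\EE_z\,\EE_{x\in X}\prod_{j=1}^m\nu(x+Q_j(z))=1+o(1).
\]
\end{prop}

\begin{proof}
Let $\Delta$ be the product of the polynomials $\pi_i(Q_j-Q_{j'})$ with $j<j'$. By the Schwartz--Zippel lemma, $\Delta(z)=0$ for a proportion $O(1/H)$ of the $z$. These contribute $o(1)$ by \eqref{eq:crude}. For the other $z$, Theorem D, applied in each coordinate, shows that the average over $x$ is
\[
1+o(1)+O\big(\exp(C\sigma(z))-1\big),\qquad\text{where}\quad\sigma(z)=\sum_{p\ge w,\ p\mid\Delta(z)}\frac1p
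\]
and $C$ is a constant. So it suffices to prove $\EE_z1_{\Delta(z)\ne0}\exp(C\sigma(z))\le1+o(1)$.

The reciprocals of the prime factors $p\ge v$ of an integer $n\neq0$ sum to at most $\log|n|/(v\log v)$. Hence the primes dividing $q$ contribute $o(1)$ to $\sigma(z)$, by \eqref{eq:qsize}. So do the primes above $\log\log N$, because $\log|\Delta(z)|\ll\log\log N$.

The product of the remaining primes $p\ge w$ is coprime to $q$ and is at most $4^{\log\log N}=o(H)$. Modulo this product, $z$ therefore takes each value with $1+o(1)$ times the uniform probability. Modulo each such $p$, the fixed nonzero polynomial $\Delta$ vanishes at a proportion $O(1/p)$ of the points. The Chinese remainder theorem now bounds our average by $(1+o(1))\prod_{p\ge w}(1+O(p^{-2}))=1+o(1)$.
\end{proof}

\section{PET induction and fixed directions.}

A \emph{system} is a finite set $\cQ$ of maps $Q\in\Z[y,h]^d$ with $Q(0,0)=0$. Here $y=(y_1,\dots,y_r)$ are the \emph{main variables} and $h$ is a possibly empty tuple of \emph{parameters}. From now on $\deg$ means total degree in the main variables, with $\deg0=-\infty$. A system is in \emph{general position} if $\deg\pi_i(Q-Q')=\deg(Q-Q')$ for all $i$ and all $Q,Q'\in\cQ$. We write $Q\sim Q'$ if $Q-Q'$ does not involve $y$. If each member $Q$ carries a function $f_Q:X\to\R$, we put
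\[
\La_\cQ=\EE_{x,y,h}\prod_{Q\in\cQ}f_Q(x+Q(y,h)).
\]

Let $\cQ$ be in general position and choose a \emph{pivot} $P\in\cQ$. Introduce two new $r$-tuples of parameters $h',h''$, where $h_i'$ and $h_i''$ have the same step as $y_i$. Write $\partial G=G(y+h'-h'',h)-G(y,h)$, and for $Q\not\sim P$ let
\[
Q^*=Q+\partial(Q-P).
\]

\begin{defn}
The \emph{doubling} of $\cQ$ at $P$ is $\cQ\cup\{Q^*:Q\not\sim P\}$. The \emph{reduction} of $\cQ$ at $P$ is the subset $\{Q,Q^*:Q\not\sim P\}$ of the doubling.
\end{defn}

The operator $\partial$ lowers any positive degree by exactly one. Every monomial of $\partial(Q-P)$ contains a new parameter, so none can cancel against $Q-Q'$. Moreover, $Q^*-Q'^*$ is a translate of $Q-Q'$ in $y$. Thus
\begin{equation}\label{eq:deg}
\begin{aligned}
\deg(Q^*-Q')&=\max\{\deg(Q-Q'),\ \deg(Q-P)-1\},\\
\deg(Q^*-Q'^*)&=\deg(Q-Q'),
\end{aligned}
\end{equation}
and the same holds in each coordinate. It follows that the maps $Q^*$ are new and distinct, and that \emph{doubling and reduction preserve general position}.

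\begin{lem}[van der Corput step]\label{lem:vdc}
Let $\cQ$ be in general position, with main variables of length at least $T$, and let $\cQ'$ be its doubling at $P$. Suppose that $|f_Q|\le\theta$ for all $Q\in\cQ$, where either
\begin{itemize}
\item[(a)] $\theta=\nu+1$, all parameters have length $H$, and $|\cQ'|\le J$; or
\item[(b)] $\theta=1$ and all parameters have length $K$.
\end{itemize}
In $\cQ'$, let $Q$ carry $\theta$ if $Q\sim P$, and let both $Q$ and $Q^*$ carry $f_Q$ otherwise. Then $|\La_\cQ|^2\ll|\La_{\cQ'}|+o(1)$.
\end{lem}

\begin{proof}
Translating $x$ by $-P$ gives $\La_\cQ=\EE_{x,y,h}\,G(x,h)F(x,y,h)$. Here $G$ and $F$ are the products of $f_Q(x+Q-P)$ over $Q\sim P$ and over $Q\not\sim P$, respectively. We have $|G|\le\Theta:=\prod_{Q\sim P}\theta(x+Q-P)$. Also $\EE\,\Theta\ll1$, by Proposition \ref{prop:forms} in case (a).

By \eqref{eq:crude}, translating $y$ by $h'$ changes the average by $O(HT^{-1}\log^BN)=o(1)$. Averaging over $h'$ and applying the Cauchy--Schwarz inequality, we get
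\[
|\La_\cQ|^2\ll\EE_{x,y,h,h',h''}\,\Theta(x,h)\,F(x,y+h',h)\,F(x,y+h'',h)+o(1).
\]
Translate $y$ by $-h''$, again at a cost of $o(1)$, and then translate $x$ by $P(y,h)$. The average becomes $\La_{\cQ'}$.
\end{proof}

\begin{lem}[PET induction]\label{lem:pet}
Every system in general position can be brought to the empty set by finitely many reductions.
\end{lem}

\begin{proof}
We induct on $e=\max\deg(Q-Q')$. If $e\le0$, one reduction suffices. Otherwise divide the system into \emph{classes} under the equivalence relation $\deg(Q-Q')<e$. Since $\deg(Q^*-Q)<e$, a reduction puts $Q^*$ in the class of $Q$ and creates no new class. On the class of the pivot it acts as a reduction of that class alone. By the induction hypothesis we can therefore empty one class, using pivots from that class only. The other classes grow but stay finite, and we empty them in turn.
\end{proof}

The next proposition is our only use of case (a) of Lemma \ref{lem:vdc}.

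\begin{prop}\label{prop:unif}
Let $\cQ\ni0$ be a system in general position, with no parameters and with variables of length at least $T$. Suppose that $0$ carries $\nu-1$ and that $|f_Q|\le\nu+1$ for all $Q$. If $J$ is large enough in terms of $\cQ$, then $\La_\cQ=o(1)$.
\end{prop}

\begin{proof}
Choose reductions that empty $\cS=\cQ\setminus\{0\}$. Apply Lemma \ref{lem:vdc}(a) repeatedly to the whole system, with the same pivots; we require $J$ to be at least the size of the final system. At each stage, every member outside the current $\cS$ carries $\nu+1$ or $\nu-1$.

The members of $\cS$ have degree at least $1$ at the start, and by \eqref{eq:deg} this remains so. Hence no pivot satisfies $P\sim0$, and $0$ carries $\nu-1$ throughout. Once $\cS$ is empty, all the functions are of the form $\nu\pm1$. Expanding and using Proposition \ref{prop:forms}, we find that the final average is $\prod(1\pm1)+o(1)$. The factor belonging to $0$ vanishes.
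\end{proof}

We turn to bounded functions. Call a system \emph{linear} if it contains $0$ and $\deg\pi_i(Q-Q')=1$ for all $i$ and all members $Q\ne Q'$. Its members have the form
\[
Q(y,h)=U_Q(h)\,y+c_Q(h),
\]
where $U_Q$ is a $d\times r$ matrix over $\Z[h]$.

\begin{defn}
The \emph{rank} of $Q$ is the rank of $U_Q$ over the field $\mathbb Q(h)$. An \emph{anchor} of $Q$ is a constant vector $u\in(\Z\setminus\{0\})^d$ that lies in the column space of $U_Q$ over this field.
\end{defn}

\noindent\underline{Example.} Let $d=2$ and $P(y,h)=y(1,h)$. The direction $(1,h)$ moves with $h$, and $P$ has no anchor. If we remove $f_P$ from $\EE f_0(x)f_P(x+P(y,h))$ by the Cauchy--Schwarz inequality, duplicating both $y$ and $h$, then $P$ is replaced by $y(1,h)-y'(1,h')$. This map has rank $2$, so $(1,1)$ is an anchor for it.

\begin{prop}\label{prop:anchor}
For each $0\le k\le l$ there is a linear system $\cL_k$, every nonzero member of which has an anchor, with the following property. Given $f_0,\dots,f_l:X\to[-1,1]$, we can attach functions $g_Q:X\to[-1,1]$ to the members of $\cL_k$, with $g_0=f_k$, so that
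\[
|\La(f_0,\dots,f_l)|^C\ll|\La_{\cL_k}|+o(1).
\]
The main variables range over $W[M]$ and the parameters over $W[K]$. The systems $\cL_k$ and the constant $C\geq 1$ depend only on $\ga_0,\dots,\ga_l$.
\end{prop}

\begin{proof}
\emph{Step 1: linearization.} After translating $x$, we start from the system $\{\ga_j-\ga_k:0\le j\le l\}$. It is in general position, its member $0$ carries $f_k$, and no two distinct members are related by $\sim$. We lower $e=\max\deg(Q-Q')$ while keeping these three properties. By Lemma \ref{lem:vdc}(b) we may pass to any reduction, since members carrying the function $1$ can be omitted.

Suppose that $e\ge2$. As in the proof of Lemma \ref{lem:pet}, empty every class except the class of $0$. For each pivot $P$ and each $Q$ in the class of $0$ we have $\deg(Q-P)=e$. So $Q$ is never deleted, and by \eqref{eq:deg} the nonzero differences within this class still have degree at least $1$. What remains has the three properties and a smaller value of $e$. Repeating, we reach a linear system.

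\emph{Step 2: raising the rank.} Let $\cL$ be a linear system, write $z=(y,h)$, and let $P\in\cL$ be nonzero. Then
\[
\La_\cL=\EE_x\,g_P(x)\ \EE_z\prod_{Q\ne P}g_Q\big(x+(Q-P)(z)\big).
\]
Apply the Cauchy--Schwarz inequality in $x$, which introduces an independent copy $z'=(y',h')$ of $z$, and then translate $x$ by $P(z)$. This gives $|\La_\cL|^2\le\La_{\cL'}$, where
\[
\cL'=\{Q,Q^\dagger:Q\in\cL,\ Q\ne P\},\qquad Q^\dagger(z,z')=P(z)+(Q-P)(z'),
\]
and both $Q$ and $Q^\dagger$ carry $g_Q$. In particular $0$ still carries $f_k$. The system $\cL'$ is linear in the main variables $(y,y')$, because
\[
Q^\dagger-Q'^\dagger=(Q-Q')(z'),\qquad Q^\dagger-Q'=(Q-P)(z')-(Q'-P)(z).
\]

We claim that \emph{if $P$ has no anchor, then every $Q^\dagger$ has larger rank than $P$}. The matrix of $Q^\dagger$ is $\big(U_P(h)\mid U_{Q-P}(h')\big)$. Suppose that its rank equals the rank $m$ of $P$. Then all its minors of order $m+1$ vanish identically, and they still vanish when $h'$ is replaced by an integer vector $h_0$. So $U_{Q-P}(h_0)y_0$ lies in the column space of $U_P(h)$ for all integer vectors $h_0,y_0$. As $\cL$ is linear, no row of $U_{Q-P}$ is identically zero. We can therefore choose $h_0,y_0$ so that $U_{Q-P}(h_0)y_0$ has no zero coordinate. This vector is an anchor of $P$, which proves the claim.

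As long as there are nonzero members without an anchor, take $P$ to be one of least rank among them, and pass to $\cL'$. This removes $P$, preserves the ranks and anchors of the other members, and adds only members of larger rank. Since ranks never exceed $d$, the process stops.
\end{proof}

Fix an anchor $u_Q$ for each nonzero $Q\in\cL_k$. Clearing denominators gives a nonzero polynomial $\rho_k\in\Z[h]$ and vectors $\zeta_Q$ over $\Z[h]$ such that
\begin{equation}\label{eq:anchor}
U_Q(h)\,\zeta_Q(h)=\rho_k(h)\,u_Q\qquad(0\ne Q\in\cL_k).
\end{equation}
We now define
\begin{equation}\label{eq:q}
q=W\prod_{k=0}^l\ \prod_{h:\ \rho_k(h)\ne0}|\rho_k(h)|,
\end{equation}
where the coordinates of $h$ run over $W[K]$. Since $\log W\ll w$, we have $\log q\ll K^{O(1)}w$. Thus \eqref{eq:qsize} holds.

\section{Dual functions and the dense model.}

List the chosen anchors as $u_1,\dots,u_s$, with one entry for each pair $(k,Q)$. Both $s$ and these vectors depend only on the $\ga_j$. In this section $t$ ranges over $(q[T])^s$, and $t\cdot u=t_1u_1+\dots+t_su_s$.

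\begin{defn}
A function $F:X\to[-1,1]$ is \emph{structured} if, uniformly in $x$ and $t$,
\begin{equation}\label{eq:str}
F(x+t\cdot u)=\EE_\xi\prod_{i=1}^s\beta_{i,\xi}(x,t)+o(1).
\end{equation}
Here $\xi$ runs over a finite set that may depend on $N$, we have $|\beta_{i,\xi}|\le1$, and $\beta_{i,\xi}$ does not depend on $t_i$.
\end{defn}

Recall that $F$ stands for a sequence of functions indexed by $N$. Let $\cA$ be the closed linear span of the structured functions, in the supremum norm over both $N$ and $x$. A product of structured functions is structured \emph{with the same $s$}, as one sees by multiplying the factors that have the same index $i$. So $\cA$ is a closed algebra containing the constants. By the Weierstrass theorem, $\Phi\circ F\in\cA$ for every $F\in\cA$ and every continuous $\Phi:\R\to\R$.

Fix a non-principal ultrafilter on our sequence of $N$, and take all limits along it. Whenever the sequences concerned are bounded, write
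\[
\int\phi=\lim\EE_{x\in X}\phi(x),\qquad\la(f_0,\dots,f_l)=\lim\La(f_0,\dots,f_l).
\]
If $\EE|\phi|=O(1)$, put
\[
\|\phi\|_\cA=\sup\Big\{\Big|\int\phi F\Big|:\ F\in\cA,\ |F|\le1\Big\}.
\]
The $k$-th \emph{dual function} of $f_0,\dots,f_l$ is
\[
D_k(x)=\EE_{y\in W[M]}\prod_{j\ne k}f_j\big(x+\ga_j(y)-\ga_k(y)\big),
\]
so that $\la(f_0,\dots,f_l)=\int f_kD_k$.

\begin{lem}\label{lem:bounded}
If $|f_j|\le1$ for all $j$, then $|\la(f_0,\dots,f_l)|^C\ll\|f_k\|_\cA$ for each $k$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:anchor}, it is enough to show that
\[
F(x)=\EE_{y,h}\prod_{0\ne Q\in\cL_k}g_Q(x+Q(y,h))
\]
is structured. The $h$ with $\rho_k(h)=0$ form a proportion $O(1/K)=o(1)$, and we discard them. Let $t_Q$ be the coordinate of $t$ belonging to $(k,Q)$. For the remaining $h$, set
\[
\tau=\sum_{0\neq Q\in\cL_k}\frac{t_Q}{\rho_k(h)}\,\zeta_Q(h).
\]
By \eqref{eq:q}, the coordinates of $\tau$ are multiples of $W$. Their size is at most $Tq(WK)^{O(1)}=o(M)$. So we may translate $y$ by $-\tau$, which gives
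\[
F(x+t\cdot u)=\EE_{y,h}\prod_{0\ne Q\in\cL_k}g_Q\big(x+Q(y,h)+t\cdot u-U_Q(h)\tau\big)+o(1).
\]
By \eqref{eq:anchor}, the variable $t_Q$ cancels from the argument of $g_Q$. This is \eqref{eq:str} with $\xi=(y,h)$, the unused factors being equal to $1$.
\end{proof}

\begin{lem}\label{lem:orth}
Suppose that $|f_j|\le\nu+1$ for all $j$. Let $D=D_k$ be one of the dual functions, and let $m\in\{0,1,2,3\}$. Then $\EE(\nu+1)|D|^m\ll1$, and
\[
\int(\nu-1)D^mF=0\qquad\text{for all }F\in\cA.
\]
\end{lem}

\begin{proof}
Expand $D^m$ using independent variables $y_1,\dots,y_m$. The first assertion then follows from Proposition \ref{prop:forms}, applied to $0$ and the maps $(\ga_j-\ga_k)(y_a)$ with $j\ne k$ and $a\in[m]$.

Put $\phi=(\nu-1)D^m$. Since $\EE|\phi|\ll1$, we need only prove the second assertion for structured $F$. In that case
\[
\EE\,\phi F=\EE_\xi\,\EE_{x,t}\,\phi(x+t\cdot u)\prod_{i=1}^s\beta_{i,\xi}(x,t)+o(1).
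\]
Apply the Cauchy--Schwarz inequality $s$ times, the $i$-th time removing the copies of $\beta_{i,\xi}$ and duplicating $t_i$. With $t^\omega=(t_1^{\omega_1},\dots,t_s^{\omega_s})$, this gives
\[
|\EE\,\phi F|^{2^s}\le\EE_{x,t^0,t^1}\prod_{\omega\in\{0,1\}^s}\phi(x+t^\omega\cdot u)+o(1).
\]
Expand each copy of $D$ with a variable of its own. The average on the right becomes $\La_\cQ$ for the system without parameters consisting of
\begin{equation}\label{eq:cube}
t^\omega\cdot u\qquad\text{and}\qquad t^\omega\cdot u+(\ga_j-\ga_k)(y_{\omega,a})\qquad(\omega\in\{0,1\}^s,\ j\ne k,\ a\in[m]).
\end{equation}
Members of the first kind carry $\nu-1$, and those of the second kind carry $f_j$.

The difference of two of these members is a nonempty sum of terms of the form $\pm t_i^0u_i$, $\pm t_i^1u_i$ or $(\ga_j-\ga_{j'})(y_{\omega,a})$ with $j\ne j'$. Different terms involve different variables. In each term, all $d$ coordinates have the same positive degree, by Definition \ref{def:gp} and because anchors have no zero coordinate. So $\cQ$ is in general position. Translate $x$ so that a member of the first kind becomes $0$. Proposition \ref{prop:unif} then gives $\La_\cQ=o(1)$.
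\end{proof}

\noindent\underline{The choice of $J$.} We take $J$ large enough for the proof just given. That proof applies Proposition \ref{prop:forms} to at most $3l+1$ maps, and Proposition \ref{prop:unif} to the $4(l+1)$ systems \eqref{eq:cube}. These systems were built from the $\ga_j$ by formal operations on polynomials, with no reference to $\nu$ or to the scales. No further correlations of $\nu$ will be needed. Hence $J$, $\eps_0$, $B$ and $L$ depend only on the $\ga_j$.

\medskip

The next lemma is a form of the dense model theorem \cite{GT08,TZ08,Gow10,RTTV08}. Its proof is the Hilbert space construction of a conditional expectation.

\begin{lem}[Dense model]\label{lem:model}
Let $\mu=\nu$ or $\mu=1$, let $0\le\phi\le\mu$, and let $\eps>0$. There is $g\in\cA$ with $0\le g\le1$ and $\|\phi-g\|_\cA\le\eps$.
\end{lem}

\begin{proof}
For $g\in\cA$ let $\cE(g)=\int(g^2-2\phi g)$. The functions $\bar g=\min(\max(g,0),1)$ and $a=\max(g-1,0)$ belong to $\cA$. Considering the cases $g<0$, $0\le g\le1$ and $g>1$, we see that
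\[
g^2-2\phi g\ \ge\ \bar g^2-2\phi\bar g-2(\mu-1)a.
\]
By Lemma \ref{lem:orth} with $m=0$ we have $\int(\mu-1)a=0$ and $\int\mu=1$. So $\cE(g)\ge\cE(\bar g)\ge-2$. We can therefore choose $g\in\cA$ with $0\le g\le1$ and $\cE(g)\le\inf_\cA\cE+\eps^2$.

Let $F\in\cA$ with $|F|\le1$, and put $c=\int(\phi-g)F$. Then
\[
\cE(g+cF)=\cE(g)-2c^2+c^2\int F^2\le\cE(g)-c^2.
\]
Hence $|c|\le\eps$.
\end{proof}

\begin{prop}[Generalized von Neumann inequality]\label{prop:gvn}
If $|f_j|\le\nu+1$ for all $j$, then for each $k$
\[
|\la(f_0,\dots,f_l)|^{4^l}\ll\|f_k\|_\cA.
\]
The implied constant does not depend on the functions.
\end{prop}

\begin{proof}
We first make the other functions bounded, by densification. Let $j\ne k$. The Cauchy--Schwarz inequality and Lemma \ref{lem:orth} give
\[
\Big|\int f_jD_j\Big|^2\le2\int(\nu+1)D_j^2=4\int D_j^2\le4\Big(\int|D_j|\Big)^{1/2}\Big(\int|D_j|^3\Big)^{1/2}\ll\Big(\int|D_j|\Big)^{1/2}.
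\]
Thus $|\la(f_0,\dots,f_l)|^4\ll\int|D_j|$, and the right side is the value of $\la$ when $f_j$ is replaced by the sign of $D_j$. Make this replacement for each $j\neq k$ in turn. It remains to prove that
\begin{equation}\label{eq:goal}
\Big|\int f_kD\Big|\le\|f_k\|_\cA
\end{equation}
when $D=D_k$ is formed from functions bounded by $1$.

Let $\eta>0$. Lemma \ref{lem:model}, with $\mu=1$ and $\phi=(D+1)/2$, yields $S\in\cA$ with $|S|\le1$ and $\|D-S\|_\cA\le\eta$. Applying Lemma \ref{lem:bounded} with $(D-S)/2$ in the $k$-th position, we obtain
\[
\int(D-S)^2=\int(D-S)D-\int(D-S)S\ll\eta^{1/C}+\eta.
\]
Since $S$ and $S^2$ lie in $\cA$, Lemma \ref{lem:orth} shows that $\int(\nu-1)(D-S)^2=0$. Therefore
\[
\Big|\int f_k(D-S)\Big|^2\le2\int(\nu+1)(D-S)^2=4\int(D-S)^2\ll\eta^{1/C}+\eta.
\]
Finally $|\int f_kS|\le\|f_k\|_\cA$, and \eqref{eq:goal} follows on letting $\eta\to0$.
\end{proof}

\section{Proof of Theorem 1.}

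We use the multidimensional polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL96} in its standard finite form.

\begin{thmE}
Let $\alpha>0$, and let $\Gamma_0,\dots,\Gamma_l\in\Z[y]^m$ vanish at $0$. There is an $n$ such that every subset of $[n]^m$ of density at least $\alpha$ contains $a+\Gamma_0(r),\dots,a+\Gamma_l(r)$ for some $a\in\Z^m$ and $r\in[n]$.
\end{thmE}

An averaging argument turns this into a count that is uniform in $W$.

\begin{lem}\label{lem:count}
For each $\alpha>0$ there is $c(\alpha)>0$, depending only on $\alpha$ and the $\ga_j$, with the following property. If $N$ is large and $g:X\to[0,1]$ has $\EE g\ge4\alpha$, then $\La(g,\dots,g)\ge c(\alpha)$.
\end{lem}

\begin{proof}
Write $\ga_j(y)=\sum_{i=1}^ec_{ji}y^i$ with $c_{ji}\in\Z^d$. Let $n$ be given by Theorem E for the maps $\Gamma_j(y)=(c_{j1}y,\dots,c_{je}y^e)\in\Z[y]^{de}$. For $t\in W[\lfloor M/n\rfloor]$, define a homomorphism $\psi_t:(\Z^d)^e\to X$ by $\psi_t(a_1,\dots,a_e)=\sum_it^ia_i$. Then $\psi_t(\Gamma_j(r))=\ga_j(rt)$.

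The set $E=\{g\ge2\alpha\}$ has density at least $2\alpha$ in $X$. So for at least $\alpha|X|$ values of $x$, the set $\{a\in[n]^{de}:x+\psi_t(a)\in E\}$ has density at least $\alpha$. For each such $x$, Theorem E provides a pair $(a,r)$ with $x+\psi_t(a)+\ga_j(rt)\in E$ for all $j$. There are only $O_\alpha(1)$ possible pairs, so one of them serves $\gg_\alpha|X|$ values of $x$. Hence
\[
\sum_{r=1}^n\EE_{x\in X}\prod_{j=0}^lg(x+\ga_j(rt))\gg_\alpha1.
\]
Sum this over $t$. Each product $rt$ lies in $W[M]$, and each element of $W[M]$ occurs at most $n$ times. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $f$ be the function in \eqref{eq:f}, and let $0<\eps<\de'/2$. Lemma \ref{lem:model} gives a function $0\le g\le1$ with $\|f-g\|_\cA\le\eps$. Since $1\in\cA$, we have $\int g>\de'/2$. Thus $\EE g\ge\de'/2$ for a set of $N$ belonging to the ultrafilter, and Lemma \ref{lem:count} gives $\la(g,\dots,g)\ge c(\de'/8)$.

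Now replace $f$ by $g$ in one position at a time. The functions $f$, $g$ and $f-g$ are all bounded in absolute value by $\nu+1$, so Proposition \ref{prop:gvn} yields
\[
\la(f,\dots,f)\ge c(\de'/8)-O\big(\eps^{4^{-l}}\big).
\]
The right side is positive when $\eps$ is small enough. This contradicts \eqref{eq:zero}.
\end{proof}

\end{document}
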